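\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Integral points in orbits of loxodromic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

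\begin{abstract}
Let $f$ be a loxodromic automorphism of a projective surface over a number field. We prove that its Zariski dense orbits satisfy a defect relation with the constant $2$ of Roth's theorem. Such an orbit therefore has finitely many integral points with respect to any three non-periodic curves, however they meet. Outside a proper closed subset, the number of these points is bounded independently of the orbit, the field and the set of places. We then prove similar bounds for the full automorphism group of a K3 or Enriques surface, and for automorphisms in any dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Loxodromic automorphisms}
Let $X$ be a smooth, geometrically irreducible projective variety over a number field $k$. We write $\NS(X)_\R$ for the real N\'eron--Severi space of $X_{\overline k}$. Components of divisors are also taken over $\overline k$. The \emph{dynamical degree} $\lambda(f)$ of an automorphism $f$ is the spectral radius of $f^*$ on $\NS(X)_\R$. We call $f$ \emph{loxodromic} when $\lambda(f)>1$, which is the same as having positive entropy.

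In that case $f^{-1}$ is loxodromic as well. Put $\lambda_\pm=\lambda(f^{\pm1})$. By the Perron--Frobenius theorem we can fix nonzero nef classes $\theta_+,\theta_-$ such that
\begin{equation}
f^*\theta_+=\lambda_+\theta_+,\qquad f^*\theta_-=\lambda_-^{-1}\theta_-.
\end{equation}

\subsection{Integral points}
In the whole text, $K$ is a finite extension of $k$ and $S$ is a finite set of places of $K$ containing the archimedean ones. For an effective divisor $D$ we choose local heights $\ell_{D,v}$ and we set
\begin{equation}
h_D(Q)=\sum_v\ell_{D,v}(Q),\qquad m_S(D,Q)=\sum_{v\in S}\ell_{D,v}(Q).
\end{equation}
A set $\Sigma\subset X(K)\setminus\Supp D$ is \emph{$(D,S)$-integral} if $h_D-m_S(D,\cdot)$ is bounded on $\Sigma$.

The Lang--Vojta conjecture predicts that $\Sigma$ is not Zariski dense if $X\setminus \Supp D$ is of log general type. The Subspace Theorem proves this when $D$ has enough components. On a surface, four ample divisors in general position suffice, by the work of Corvaja--Zannier \cite{CZ04} and Levin \cite{Lev09}. In dimension $n$, one can take $n+2$ numerically proportional ample divisors in general position, by \cite{EF,Lev14}. With one divisor less, both statements are open.

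\subsection{Integral points in orbits}
In \cite{Sil93}, Silverman proved that an orbit of a rational function of degree $\geq2$ contains finitely many integers, unless the second iterate is a polynomial. He also proved that the local heights at a non-exceptional point are negligible along an infinite orbit. The extension of the second statement to higher dimension is known as the dynamical Lang--Siegel problem.

For divisors, the general results on these two questions assume conjectures of Vojta (see \cite{Yas,LY,Mat23}). Unconditionally, Matsuzawa has treated subschemes of dimension zero in \cite{Mat23}, and has obtained estimates outside a set of times of density zero in \cite{Mat25}. There are also criteria for the non-density of integral points which are stated in terms of the pull-backs of $D$ (see \cite{GN,Mel}). Silverman's argument relies on the fact that pulling back a point creates three points, to which Siegel's theorem applies. An automorphism never creates components. We show that along the orbits of a surface automorphism, three components are already enough.

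\begin{thm}\label{thm:defect}
Let $f$ be a loxodromic automorphism of a smooth projective surface $X$ over $k$. Let $D_1,\dots,D_q$ be effective divisors, pairwise without common component, each of which contains a curve that is not $f$-periodic. If the orbit of $P\in X(K)$ is Zariski dense, then for every $S$
\begin{equation}\label{eq:defect}
\limsup_{|j|\to\infty}\ \sum_{i=1}^q\frac{m_S(D_i,f^j(P))}{h_{D_i}(f^j(P))}\leq2.
\end{equation}
\end{thm}

The divisors need not be ample, and nothing is assumed about their singularities or about the way they meet. In particular we can take $D_i=f^{-i}(C)$ for a single non-periodic curve $C$. Then \eqref{eq:defect} says that the ratios $m_S(C,\cdot)/h_C$ at $q$ consecutive points of the orbit have a sum at most $2+o(1)$, however large $q$ is. For integral points we have a uniform statement.

\begin{thm}\label{thm:uniform}
In the setting of Theorem \ref{thm:defect}, let $q=3$ and $D=D_1+D_2+D_3$. There exists an integer $N$, depending only on $X$, $f$ and $D$, with the following property. For all $K$ and $S$ and every $(D,S)$-integral set $\Sigma\subset X(K)$, there is a closed subset $Z\subsetneq X$ such that every orbit of $f$ has at most $N$ points in $\Sigma\setminus Z$. Moreover, every Zariski dense orbit has finitely many points in $\Sigma$.
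\end{thm}

\begin{ex}
Let $X\subset(\P^1)^3$ be a smooth surface of degree $(2,2,2)$ over $\Q$ whose three projections to $(\P^1)^2$ are finite. The product $f$ of the three covering involutions is loxodromic. The divisors $D_i=\{x_i=\infty\}$ are nef and not proportional to $\theta_+$, so $\theta_+\cdot D_i>0$ and each of them contains a non-periodic curve. If $P\in X(\Q)$ has a Zariski dense orbit, we get that the greatest prime factor of the common denominator of the coordinates of $f^j(P)$ tends to infinity.
\end{ex}

These theorems fall short of a full solution of the dynamical Lang--Siegel problem. On a K3 surface, Vojta's conjecture predicts that the limit in \eqref{eq:defect} is $0$, so that one curve should suffice. We do not prove finiteness for one or two curves.

\subsection{Strategy of proof}
The heights of a point with respect to all divisors form a vector, dual to $\NS(X)_\R$ (see \cite{Sil91,Bar}). Along an orbit, the direction of this vector converges to $\theta_-$ in positive time and to $\theta_+$ in negative time. These classes are isotropic, like the class of a fibre of a fibration.

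Let $\theta$ be one of them and let $H$ be ample. We apply the Subspace Theorem to $\theta+\epsilon H$, with the filtrations that Corvaja and Zannier introduced in \cite{CZ02,CZ04}. When $\epsilon$ is small, the volumes that occur are linear functions up to a negligible error, as they are on a curve. This gives the constant $2$. The intersection points of the $D_i$ contribute a greatest common divisor, and the Hodge index theorem shows that it is negligible. All the inequalities remain true in a neighbourhood of $\theta$ that does not depend on $K$ or $S$. An orbit spends a bounded time outside the two neighbourhoods, and this gives the uniform bound.

\subsection{Larger groups and higher dimension}
On a K3 surface, the cyclic group generated by $f$ can be replaced by the whole automorphism group.

\begin{thm}\label{thm:K3}
Let $X$ be a K3 or an Enriques surface over $k$. Let $D$ be the sum of three big effective divisors, pairwise without common component. There exists a finite subset $T\subset\Aut(X_{\overline k})$ with the following property. For all $K$ and $S$ and every $(D,S)$-integral set $\Sigma\subset X(K)$, there is a closed subset $Z\subsetneq X$ such that for every $\gamma\in\Aut(X_{\overline k})$,
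\begin{equation}
Q\in\Sigma\setminus Z\ \text{ and }\ \gamma(Q)\in\Sigma\setminus Z\quad\Longrightarrow\quad\gamma\in T.
\end{equation}
In particular, the points of $\Sigma$ in one orbit of $\Aut(X_{\overline k})$ are never Zariski dense.
\end{thm}

Now let $n=\dim X$ be arbitrary. The numerical dimension $\nu(\theta)$ of a nonzero nef class is the largest $r$ such that $\theta^r\cdot H^{n-r}>0$ for $H$ ample. It is at least $1$. We say that divisors \emph{intersect properly} if any $r$ of them meet in codimension at least $r$.

\begin{thm}\label{thm:higher}
Let $f$ be a loxodromic automorphism of a smooth projective variety $X$ of dimension $n$ over $k$, and let $\nu=\min(\nu(\theta_+),\nu(\theta_-))$. Let $D$ be the sum of $q$ numerically proportional ample effective divisors that intersect properly.
\begin{enumerate}
\item If $q\geq n+2-\nu$, then the conclusions of Theorem \ref{thm:uniform} hold.
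\item If $q\geq n+1$, then they hold with $N=1$.
\end{enumerate}
\end{thm}

On a hyperk\"ahler variety of dimension $2m$, Fujiki's relation gives $\nu=m$. So $m+2$ divisors suffice along orbits, whereas the theorems of \cite{EF,Lev14} ask for $2m+2$.

\section{Preliminaries}

All our statements descend from a finite extension of $k$. We therefore enlarge $k$ freely, so that the finitely many curves, morphisms and divisor classes that we need are defined over $k$.

\subsection{Generic sequences}
A sequence in $X(K)$ is \emph{generic} if every proper closed subset contains finitely many of its terms. Since $X$ has countably many closed subsets, every Zariski dense subset of $X(K)$ contains a generic sequence.

\begin{lemma}\label{lem:generic}
If $f\in\Aut(X)$ and the orbit of $P\in X(K)$ is Zariski dense, then the sequences $(f^j(P))_{j\geq0}$ and $(f^{-j}(P))_{j\geq0}$ are generic.
\end{lemma}
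\begin{proof}
By symmetry we only treat the first one. Let $Z\subsetneq X$ be closed. The dynamical Mordell--Lang theorem for \'etale maps \cite[Theorem 1.3]{BGT} says that $\{j\geq0:f^j(P)\in Z\}$ is the union of a finite set and of finitely many arithmetic progressions. Suppose that it contains $\{aj+b:j\geq0\}$ with $a\geq1$, and let $Y\subset Z$ be the closure of the corresponding points. The closed sets $f^{aj}(Y)$ decrease, so they stabilise and $f^a(Y)=Y$. The whole orbit is then contained in $Y\cup\dots\cup f^{a-1}(Y)$, a contradiction.
\end{proof}

\subsection{Height classes}
We refer to \cite{BG} for the properties of heights. Fix an ample divisor $H$ and a height $h=h_H\geq1$. Complete $H$ to a family of divisors $B_1,\dots,B_\rho$ which is a basis of $\NS(X)_\R$. For $Q\in X(\overline k)$, define two elements $\hh(Q)$ and $\alpha(Q)$ of the dual of $\NS(X)_\R$ by
\begin{equation}
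\hh(Q)\cdot B_i=h_{B_i}(Q),\qquad\alpha(Q)=\hh(Q)/h(Q).
\end{equation}
The function $\alpha(\cdot)$ is bounded. The height of a numerically trivial divisor is $o(h)$ as $h\to\infty$, so for every divisor $B$ we have
\begin{equation}\label{eq:vector}
h_B(Q)=\hh(Q)\cdot B+o(h(Q)).
\end{equation}

Along a generic sequence $(Q_j)$ the height tends to infinity, by the Northcott property. We say that the sequence has \emph{class} $\alpha$ if $\alpha(Q_j)\to\alpha$. Every generic sequence has a subsequence with a class. A \emph{limit class} of a set $\Sigma\subset X(K)$ is the class of a generic sequence in $\Sigma$.

A class satisfies $\alpha\cdot H=1$. It also satisfies $\alpha\cdot B\geq0$ for every effective divisor $B$, because $h_B$ is bounded below outside $\Supp B$. On a surface we identify $\NS(X)_\R$ with its dual. Then every class belongs to the compact set
\begin{equation}
\mathcal N=\{\alpha\in\NS(X)_\R:\ \alpha\text{ is nef and }\alpha\cdot H=1\}.
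\end{equation}

\subsection{Canonical heights}
Let $f$ be loxodromic. We apply \cite[Theorem 5]{KS} to $(f,\theta_+)$ and to $(f^{-1},\theta_-)$. It gives two functions $\hat h_\pm:X(\overline k)\to\R$ such that
\begin{equation}\label{eq:canonical}
\hat h_+\circ f=\lambda_+\hat h_+,\qquad\hat h_-\circ f=\lambda_-^{-1}\hat h_-,\qquad\hat h_\pm(Q)=\hh(Q)\cdot\theta_\pm+o(h(Q)).
\end{equation}
For surfaces they go back to \cite{Sil91} and \cite{Kaw}. We put $\Lambda=\lambda_+\lambda_->1$.

\begin{lemma}\label{lem:count}
Let $\Sigma\subset X(K)$ and $0<r_1\leq r_2$. Suppose that every limit class $\alpha$ of $\Sigma$ satisfies
\begin{equation}
\alpha\cdot\theta_->0,\qquad r_1\leq\frac{\alpha\cdot\theta_+}{\alpha\cdot\theta_-}\leq r_2.
\end{equation}
Then there is a closed subset $Z\subsetneq X$ such that, if $Q$ and $f^m(Q)$ both lie in $\Sigma\setminus Z$, then
\begin{equation}
|m|<1+\frac{\log(r_2/r_1)}{\log\Lambda}.
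\end{equation}
\end{lemma}
\begin{proof}
Consider the conditions
\begin{equation}\label{eq:window}
\hat h_-(Q)>0,\qquad r_1\Lambda^{-1/2}<\hat h_+(Q)/\hat h_-(Q)<r_2\Lambda^{1/2}.
\end{equation}
By \eqref{eq:canonical}, they hold for almost all terms of a generic sequence in $\Sigma$ that has a class. So the points of $\Sigma$ where they fail are not Zariski dense, and we let $Z$ be their closure. The map $f$ multiplies $\hat h_+/\hat h_-$ by $\Lambda$. If \eqref{eq:window} holds at $Q$ and at $f^m(Q)$, we get $\Lambda^{|m|}<\Lambda r_2/r_1$.
\end{proof}

\subsection{The Subspace Theorem}
We use the theorem of Schmidt and Schlickewei in the following form. It is \cite[Theorem 7.2.2]{BG}, applied after embedding $X$ by a complete linear system.

\begin{thm}\label{thm:subspace}
Let $M$ be a very ample divisor on $X$ and let $d=h^0(M)$. For each $v\in S$, let $\mathcal B_v$ be a basis of $H^0(X,M)$. For every $\eta>0$, the inequality
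\begin{equation}
\sum_{v\in S}\sum_{s\in\mathcal B_v}\ell_{\dv(s),v}(Q)\leq(d+\eta)h_M(Q)+O(1)
\end{equation}
holds for all $Q\in X(K)$ outside a proper closed subset.
\end{thm}

\section{Height classes near the isotropic cone}

In this section $X$ is a surface. No automorphism is involved.

\subsection{The closest divisor at each place}

\begin{lemma}\label{lem:max}
Let $\Delta_1,\dots,\Delta_q$ be nonzero effective divisors, let $L$ be an ample $\Q$-divisor and let $\tau>0$. Suppose that for every $i$,
\begin{equation}\label{eq:volume}
(L-t\Delta_i)^2>0\ \text{ for }0\leq t\leq\tau,\qquad\int_0^\tau(L-t\Delta_i)^2\,dt>\frac\tau2L^2.
\end{equation}
Then every generic sequence $(Q_j)$ in $X(K)$ with class $\alpha$ satisfies
\begin{equation}
\limsup_j\frac1{h(Q_j)}\sum_{v\in S}\max_i\ell_{\Delta_i,v}(Q_j)\leq\frac{2\,\alpha\cdot L}{\tau}.
\end{equation}
\end{lemma}
\begin{proof}
Let $b$ be a large integer such that $bL$ is very ample, and let $d=h^0(bL)=b^2L^2/2+O(b)$. By \eqref{eq:volume}, the classes $L-t\Delta_i$ with $0\leq t\leq\tau$ stay in the positive cone, so their $H$-degree has a positive lower bound. For $b$ large, Serre duality then gives $h^2(bL-m\Delta_i)=0$ for all $0\leq m\leq b\tau$. By the Riemann--Roch theorem,
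\begin{equation}
\mu_i:=\sum_{m\geq1}h^0(bL-m\Delta_i)\geq\frac{b^3}2\int_0^\tau(L-t\Delta_i)^2\,dt-O(b^2).
\end{equation}
We fix $b$ so large that $\mu_i\geq bd\tau/2$ for every $i$.

Let $\mathcal B_i$ be a basis of $H^0(X,bL)$ adapted to the filtration by the subspaces $H^0(X,bL-m\Delta_i)$. Then $\sum_{s\in\mathcal B_i}\dv(s)\geq\mu_i\Delta_i$. The local heights of an effective divisor are bounded below, so for $v\in S$
\begin{equation}
\sum_{s\in\mathcal B_i}\ell_{\dv(s),v}\geq\frac{bd\tau}2\,\ell_{\Delta_i,v}-O(1).
\end{equation}
We apply Theorem \ref{thm:subspace} to the bases $\mathcal B_{i(v)}$, for each of the finitely many maps $v\mapsto i(v)$. For $j$ large we get
\begin{equation}
\frac{bd\tau}2\sum_{v\in S}\max_i\ell_{\Delta_i,v}(Q_j)\leq(d+\eta)\,b\,h_L(Q_j)+O(1).
\end{equation}
The result follows from \eqref{eq:vector} by letting $j\to\infty$ and then $\eta\to0$.
\end{proof}

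\subsection{The intersection points}

\begin{lemma}\label{lem:gcd}
Let $\Delta_1,\dots,\Delta_q$ be effective divisors, pairwise without common component. There is a constant $c\geq0$, independent of $K$ and $S$, such that every generic sequence $(Q_j)$ in $X(K)$ with class $\alpha$ satisfies
\begin{equation}\label{eq:gcd}
\limsup_j\frac1{h(Q_j)}\sum_{v\in S}\sum_{i<i'}\min\bigl(\ell_{\Delta_i,v}(Q_j),\ell_{\Delta_{i'},v}(Q_j)\bigr)\leq c\sqrt{\alpha^2}.
\end{equation}
\end{lemma}
\begin{proof}
The schemes $\Delta_i\cap\Delta_{i'}$ are finite. Let $\pi:Y\to X$ be a composition of blow-ups of points such that the preimage of each of them is a divisor $E_{ii'}$. The divisors $\pi^*\Delta_i-E_{ii'}$ and $\pi^*\Delta_{i'}-E_{ii'}$ are effective and have disjoint supports, so
\begin{equation}
\min(\ell_{\Delta_i,v},\ell_{\Delta_{i'},v})\circ\pi=\ell_{E_{ii'},v}+O(1).
\end{equation}
Put $E=\sum_{i<i'}E_{ii'}$ and view $Q_j$ as a point of $Y$ for $j$ large. The double sum in \eqref{eq:gcd} is at most $h_E(Q_j)+O(1)$.

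Since $\pi^*H$ is big, every height on $Y$ is $O(h)$ along the sequence. Take a subsequence that realises the upper limit of $h_E(Q_j)/h(Q_j)$, and along which the height vector on $Y$, divided by $h(Q_j)$, converges to some $\alpha'\in\NS(Y)_\R$. The class $\alpha'$ is nef and $\pi_*\alpha'=\alpha$. Hence $\alpha'=\pi^*\alpha+\xi$, where $\xi$ lies in the span of the exceptional curves, and
\begin{equation}
0\leq(\alpha')^2=\alpha^2+\xi^2.
\end{equation}
This span is negative definite and contains $E$. By the Cauchy--Schwarz inequality,
\begin{equation}
\alpha'\cdot E=\xi\cdot E\leq\sqrt{-\xi^2}\sqrt{-E^2}\leq\sqrt{\alpha^2}\sqrt{-E^2}.
\end{equation}
We take $c=\sqrt{-E^2}$.
\end{proof}

\subsection{The defect relation}

\begin{prop}\label{prop:defect}
Let $D_1,\dots,D_q$ be effective divisors, pairwise without common component. Let $\theta\in\mathcal N$ satisfy $\theta^2=0$ and $\theta\cdot D_i>0$ for all $i$, and let $\delta>0$. There is a neighbourhood $U$ of $\theta$ in $\mathcal N$, independent of $K$ and $S$, such that every generic sequence $(Q_j)$ in $X(K)$ with class in $U$ satisfies $h_{D_i}(Q_j)\to+\infty$ for all $i$, and
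\begin{equation}\label{eq:localdefect}
\limsup_j\sum_{i=1}^q\frac{m_S(D_i,Q_j)}{h_{D_i}(Q_j)}\leq2+4\delta.
\end{equation}
\end{prop}
\begin{proof}
Choose positive integral multiples $\Delta_i$ of the $D_i$ and a real number $a>0$ such that
\begin{equation}
a\leq\theta\cdot\Delta_i<(1+\delta)a\qquad\text{for all }i.
\end{equation}
For $\epsilon>0$, put
\begin{equation}
L=\theta+\epsilon H,\qquad\tau=\frac{\epsilon}{(1+\delta)a},\qquad u_i=\frac{\theta\cdot\Delta_i}{(1+\delta)a}<1.
\end{equation}
Since $\theta^2=0$ and $\theta\cdot H=1$, we have uniformly for $0\leq s\leq1$
\begin{equation}
(L-s\tau\Delta_i)^2=2\epsilon(1-su_i)+O(\epsilon^2).
\end{equation}
Now $1-su_i\geq1-u_i>0$ and $\int_0^1(1-su_i)\,ds>1/2$. So \eqref{eq:volume} holds for $\epsilon$ small enough, and we fix such an $\epsilon$. We also have
\begin{equation}\label{eq:thetaL}
\theta\cdot L=\epsilon<(1+2\delta)a\tau.
\end{equation}
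The inequalities \eqref{eq:volume} and \eqref{eq:thetaL} are strict. They remain true if we keep $\tau$ and replace $L$ by a nearby ample $\Q$-divisor, which we do.

Nonnegative real numbers satisfy $\sum_ix_i\leq\max_ix_i+\sum_{i<i'}\min(x_i,x_{i'})$, and the local heights of the $\Delta_i$ are bounded below. If $(Q_j)$ has class $\alpha$, Lemmas \ref{lem:max} and \ref{lem:gcd} therefore give
\begin{equation}
\limsup_j\frac1{h(Q_j)}\sum_im_S(\Delta_i,Q_j)\leq\frac{2\,\alpha\cdot L}\tau+c\sqrt{\alpha^2}.
\end{equation}
Moreover $h_{\Delta_i}(Q_j)/h(Q_j)\to\alpha\cdot\Delta_i$, which is positive for $\alpha$ close to $\theta$. The left side of \eqref{eq:localdefect} is thus at most
\begin{equation}
\Phi(\alpha)=\frac{2\tau^{-1}\alpha\cdot L+c\sqrt{\alpha^2}}{\min_i\alpha\cdot\Delta_i}.
\end{equation}
The function $\Phi$ is continuous near $\theta$ in $\mathcal N$, and it does not depend on $K$ or $S$. By \eqref{eq:thetaL} we have $\Phi(\theta)<2+4\delta$, and this gives $U$.
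\end{proof}

\begin{cor}\label{cor:avoid}
In the setting of Proposition \ref{prop:defect}, let $q=3$ and $D=D_1+D_2+D_3$. There is an open neighbourhood $U_\theta$ of $\theta$ in $\mathcal N$ which contains no limit class of any $(D,S)$-integral set, for any $K$ and $S$.
\end{cor}
\begin{proof}
Take $\delta=1/8$, and let $U_\theta$ be the interior of $U$. The three functions $h_{D_i}-m_S(D_i,\cdot)$ are bounded below. Their sum is bounded on a $(D,S)$-integral set, so each of them is bounded there. Along a generic sequence of this set with class in $U_\theta$, the sum in \eqref{eq:localdefect} would tend to $3>5/2$.
\end{proof}

\section{Proof of Theorems \ref{thm:defect} and \ref{thm:uniform}}

Let $f$ be a loxodromic automorphism of the surface $X$. Then $f^*$ is a hyperbolic isometry of a form of signature $(1,\rho-1)$ (see \cite{Can}). So $\lambda_+=\lambda_-=:\lambda$, the eigenvalues $\lambda^{\pm1}$ are simple, the other ones have modulus $1$, and $\theta_\pm^2=0$. We normalise $\theta_\pm$ so that they lie in $\mathcal N$. By the Hodge index theorem, for $\alpha\in\mathcal N$ we have
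\begin{equation}\label{eq:hodge}
\alpha\cdot\theta_\pm=0\iff\alpha=\theta_\pm.
\end{equation}
The next lemma is well known (see \cite{Kaw,Can}), and we recall its proof.

\begin{lemma}\label{lem:periodic}
If an irreducible curve $C$ is not $f$-periodic, then $\theta_+\cdot C>0$ and $\theta_-\cdot C>0$.
\end{lemma}
\begin{proof}
The number $\lambda$ is an algebraic unit, so it has a conjugate of modulus $<1$, which must be $\lambda^{-1}$. Hence the lines spanned by $\theta_+$ and $\theta_-$ are Galois conjugate, and a curve that is orthogonal to one of them is orthogonal to both. The class $\theta_++\theta_-$ is nef and big, so there are finitely many such irreducible curves. They are permuted by $f$, hence periodic.
\end{proof}

In particular, the divisors of Theorem \ref{thm:defect} satisfy $\theta_\pm\cdot D_i>0$.

\subsection{Proof of Theorem \ref{thm:defect}}
The sequence $(f^j(P))_{j\geq0}$ is generic by Lemma \ref{lem:generic}, and $\hat h_-(f^j(P))\to0$. By \eqref{eq:canonical}, the class $\alpha$ of any subsequence satisfies $\alpha\cdot\theta_-=0$. By \eqref{eq:hodge}, the whole sequence has class $\theta_-$. In the same way, $(f^{-j}(P))_{j\geq0}$ has class $\theta_+$. We apply Proposition \ref{prop:defect} to these two classes and let $\delta$ tend to $0$.

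\subsection{Proof of Theorem \ref{thm:uniform}}
By Corollary \ref{cor:avoid}, the limit classes of $\Sigma$ lie in the compact set $\mathcal N\setminus(U_{\theta_+}\cup U_{\theta_-})$, which does not depend on $K$, $S$ or $\Sigma$. By \eqref{eq:hodge}, the functions $\alpha\mapsto\alpha\cdot\theta_\pm$ are positive on this set. Their ratio therefore lies between two positive constants $r_1\leq r_2$, and Lemma \ref{lem:count} gives $N$ and $Z$. A Zariski dense orbit meets $Z$ in a finite set by Lemma \ref{lem:generic}, and this proves the last assertion.

\section{The automorphism group of a K3 surface}

\subsection{The action on the ample cone}
Let $X$ be a K3 surface and $\Gamma=\Aut(X_{\overline k})$. We need the following facts, for which we refer to \cite{Ste} and \cite[Chapters 2, 5, 8 and 15]{Huy}.
\begin{enumerate}
\item We have $\Pic(X_{\overline k})=\NS(X_{\overline k})$. The group $\Gamma$ is finitely generated, and the stabiliser of an ample class is finite.
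\item There is a cone $\Pi$, generated by finitely many integral nef classes, whose translates by $\Gamma$ cover the ample cone.
\item Every primitive integral nef class $F$ with $F^2=0$ is the class of a fibre of a genus one fibration $X\to\P^1$. We write $\mathcal F$ for the set of these classes.
\end{enumerate}
By (1) we can assume that all the elements of $\Gamma$ are defined over $k$.

We write $\gamma x$ for $\gamma_*x$, and we fix a norm $|\cdot|$ on $\NS(X)_\R$. Let $\HH=\{x:x^2=1,\ x\cdot H>0\}$, with the hyperbolic distance given by $\cosh d(x,y)=x\cdot y$, and let $o=H/\sqrt{H^2}$. The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on $X$ and on the choices made. Put
\begin{equation}
\|\gamma\|=\gamma H\cdot H=\|\gamma^{-1}\|.
\end{equation}
This quantity is comparable to $e^{d(o,\gamma o)}$ and to the operator norm of $\gamma$. By (1), it takes a given value at finitely many elements of $\Gamma$.

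Define
\begin{equation}
e(\gamma,Q)=\hh(\gamma(Q))-\gamma\,\hh(Q),\qquad\mathcal E(\gamma)=\sup_{Q\in X(\overline k)}|e(\gamma,Q)|.
\end{equation}
By (1) and the functoriality of heights, $\mathcal E(\gamma)$ is finite. We have the cocycle relation
\begin{equation}\label{eq:cocycle}
e(\gamma\gamma',Q)=e(\gamma,\gamma'(Q))+\gamma\,e(\gamma',Q).
\end{equation}

\begin{prop}\label{prop:error}
For $\gamma\in\Gamma$ we have $\mathcal E(\gamma)\lesssim\|\gamma\|$.
\end{prop}

We sum the errors along a geodesic of $\HH$, and each excursion in a cusp is treated with the corresponding fibration. Filip and Tosatti use this method in \cite{FT} to construct canonical heights on K3 surfaces without $(-2)$-curves.

\subsection{Stabilisers of fibrations}

\begin{lemma}\label{lem:parabolic}
Let $F\in\mathcal F$. There is a constant $C_F$ such that $\mathcal E(p)\leq C_F\|p\|$ for all $p\in\Stab(F)$.
\end{lemma}
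\begin{proof}
In this proof the constants may depend on $F$. The fibration $\phi:X\to\P^1$ given by $F$ has at least three singular fibres. Otherwise its period map would lift to a holomorphic map from $\C$ to the upper half plane, so it would be constant. Each singular fibre would then have Euler number at most $10$, whereas their sum is $24$.

Thus $\Stab(F)$ acts through a finite group on the base of $\phi$. The same holds for its action on the negative definite lattice $F^\perp/\Z F$. Let $G$ be the subgroup of finite index that acts trivially on both. By \eqref{eq:cocycle}, it suffices to prove the bound for $p\in G$.

For $p\in G$, let $t(p)$ be the image of $po-o$ in the Euclidean space $F^\perp/\R F$, whose norm is given by $|t|^2=-t^2$. The map $t$ is a homomorphism with values in a lattice, and
\begin{equation}\label{eq:quadratic}
po\cdot o=1+|t(p)|^2/2.
\end{equation}
In particular its kernel is finite. So $G$ has a finite symmetric generating set, and $p$ is a product of $r\lesssim1+|t(p)|$ generators. For $x\in F^\perp$ we have $px-x\in\R F$. Taking the intersection with $o$, we find
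\begin{equation}\label{eq:linear}
px=x+\frac{x\cdot t(p^{-1})}{F\cdot o}\,F,\qquad\text{hence}\qquad|px|\lesssim(1+|t(p)|)\,|x|.
\end{equation}

The function $h_{\P^1}\circ\phi$ is a height for $F$ which is invariant under $G$. Adding a bounded function to $\hh$ changes $\mathcal E(p)$ by $O(\|p\|)$, so we may assume that $\hh(Q)\cdot F=h_{\P^1}(\phi(Q))$. Then $e(p,Q)\in F^\perp$ for all $p\in G$. Write $p=s_1\cdots s_r$ as a product of generators. By \eqref{eq:cocycle},
\begin{equation}
e(p,Q)=\sum_{i=1}^rs_1\cdots s_{i-1}\,e\bigl(s_i,s_{i+1}\cdots s_r(Q)\bigr).
\end{equation}
Each term is $O(r)$ by \eqref{eq:linear}. Hence $\mathcal E(p)\lesssim r^2$, and $r^2\lesssim\|p\|$ by \eqref{eq:quadratic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:error}}
Fix $0<\kappa<\min(1/2,1/\sqrt{H^2})$. For $F\in\mathcal F$, let $B_F$ be the horoball $\{x\in\HH:x\cdot F<\kappa\}$. These horoballs do not meet $\Gamma o$. Their closures are disjoint, because $2(x\cdot F)(x\cdot F')\geq F\cdot F'\geq1$ for $x\in\HH$ and $F\neq F'$. We call a point of $\HH$ \emph{thick} if it lies in none of them.

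Let $R_1,\dots,R_l$ be primitive generators of $\Pi$, and let $x=\sum c_iR_i$ be a thick point, with $c_i\geq0$. We have $x\cdot R_i\geq\kappa$ if $R_i^2=0$, and $x\cdot R_i\geq\sqrt{R_i^2}\geq1$ otherwise. So $1=x^2\geq\kappa\sum c_i$, and the thick points of $\Pi$ form a bounded set. By (2), there is $R>0$ such that every thick ample point is at distance at most $R$ from $\Gamma o$.

Let $\gamma\in\Gamma$. We may assume that $\gamma o\neq o$. The geodesic from $o$ to $\gamma o$ consists of ample classes. We define points $x_0=o,x_1,\dots,x_m=\gamma o$ on it as follows. If $d(x_i,\gamma o)\leq1$, then $x_{i+1}=\gamma o$. Otherwise $x_{i+1}$ is the first thick point after $x_i$ at distance at least $1$ from $x_i$. Choose $\gamma_i\in\Gamma$ with $d(\gamma_io,x_i)\leq R$, $\gamma_0=\id$ and $\gamma_m=\gamma$. Put $g_i=\gamma_i^{-1}\gamma_{i+1}$.

We claim that $\mathcal E(g_i)\lesssim\|g_i\|$. If $d(x_i,x_{i+1})\leq1$, then $g_i$ lies in a fixed finite set. Otherwise, the point at distance $1$ after $x_i$ lies in some $B_F$, and $x_{i+1}$ lies on the boundary of $B_F$. The function $x\mapsto\log(x\cdot F)$ is $1$-Lipschitz. So $\gamma_i^{-1}F$ and $\gamma_{i+1}^{-1}F$ belong to the finite set
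\begin{equation}
\mathcal F_0=\{F'\in\mathcal F:\ o\cdot F'\leq e^{R+1}\kappa\},
\end{equation}
and $g_i$ sends the second class to the first one. Hence $g_i$ lies in one of finitely many cosets $g\Stab(F')$ with $F'\in\mathcal F_0$. The claim follows from Lemma \ref{lem:parabolic} and \eqref{eq:cocycle}.

Finally $\gamma=g_0\cdots g_{m-1}$, and \eqref{eq:cocycle} gives
\begin{equation}
\mathcal E(\gamma)\lesssim\sum_{i=0}^{m-1}\|\gamma_i\|\,\|g_i\|\lesssim\sum_{i=0}^{m-1}e^{d(o,x_i)+d(x_i,x_{i+1})}=\sum_{i=1}^{m}e^{d(o,x_i)}.
\end{equation}
All the steps except the last one have length at least $1$. The sum is therefore $O(e^{d(o,\gamma o)})$, and the proposition is proved.

\subsection{Proof of Theorem \ref{thm:K3}}
Suppose first that $X$ is a K3 surface. A big divisor has positive intersection with every element of $\mathcal N$. So Corollary \ref{cor:avoid} applies to all the isotropic classes $\theta\in\mathcal N$. The complement in $\mathcal N$ of the union of the $U_\theta$ is compact and contains no isotropic class. Hence there is $\eta>0$, independent of $K$, $S$ and $\Sigma$, such that every limit class of $\Sigma$ satisfies $\alpha^2\geq2\eta$. The points of $\Sigma$ with $\alpha(Q)^2<\eta$ are therefore contained in a closed subset $Z\subsetneq X$.

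The set $\{\alpha:\alpha\cdot H=1,\ \alpha^2\geq\eta\}$ is a compact subset of the open positive cone. So there is $c>0$, again independent of $K$, $S$ and $\Sigma$, such that $\alpha\cdot M\geq2c\,M\cdot H$ for every $\alpha$ in this set and every nef class $M$. By Proposition \ref{prop:error}, there is a constant $C$ such that for $Q\in\Sigma\setminus Z$ and $\gamma\in\Gamma$,
\begin{equation}
h(\gamma(Q))=\hh(Q)\cdot\gamma^{-1}H+e(\gamma,Q)\cdot H\geq\|\gamma\|\,\bigl(2c\,h(Q)-C\bigr).
\end{equation}
We add to $Z$ the finitely many points of $X(K)$ with $h\leq C/c$. Then $h(\gamma(Q))\geq c\|\gamma\|h(Q)$. If $\gamma(Q)$ also lies in $\Sigma\setminus Z$, we get in the same way $h(Q)\geq c\|\gamma\|h(\gamma(Q))$. Hence $\gamma$ belongs to the finite set $T=\{\gamma:\|\gamma\|\leq1/c\}$.

Now let $X$ be an Enriques surface, and let $\pi:X'\to X$ be its \'etale double cover by a K3 surface. By the Chevalley--Weil theorem, $\pi^{-1}(X(K))\subset X'(K')$ for some finite extension $K'$ of $K$. The set $\pi^{-1}(\Sigma)$ is integral with respect to $\pi^*D$ and to the places above $S$. The pull-backs of the three divisors are big and have pairwise no common component, so the first case gives $T'$ and $Z'$. Every automorphism of $X$ lifts to $X'$. We take $Z=\pi(Z')$, and we let $T$ be the set of automorphisms that have a lift in $T'$.

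\section{Proof of Theorem \ref{thm:higher}}

\subsection{An inequality for limit classes}
Write $D=D_1+\dots+D_q$. We choose the ample divisor $H$ so that $D_i\equiv d_iH$ with $d_i>0$. We use the following case of the General Theorem of Ru and Vojta.

\begin{thm}[\cite{RV}]\label{thm:RV}
Let $D_1,\dots,D_q$ be nonzero effective divisors on $X$ that intersect properly, and let $L$ be an ample divisor. Put
\begin{equation}
\beta(L,D_i)=\liminf_{b\to\infty}\frac{\sum_{m\geq1}h^0(bL-mD_i)}{b\,h^0(bL)}.
\end{equation}
For every $\eta>0$, we have $\sum_i\beta(L,D_i)\,m_S(D_i,Q)\leq(1+\eta)h_L(Q)+O(1)$ for all $Q\in X(K)$ outside a proper closed subset.
\end{thm}

\begin{lemma}\label{lem:higher}
Let $\alpha$ be a limit class of a $(D,S)$-integral set. Let $\theta$ be a nef class and put $p(s)=(\theta+sH)^n$. Then for every $\epsilon>0$,
\begin{equation}\label{eq:higher}
\alpha\cdot\theta\geq\frac q{p(\epsilon)}\int_0^\epsilon p(s)\,ds-\epsilon.
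\end{equation}
\end{lemma}
\begin{proof}
By continuity, we may assume that $\epsilon$ is rational and that $\theta$ is an ample $\Q$-divisor. Both sides are homogeneous of degree $1$ in $(\theta,\epsilon)$, so we may also assume that $L=\theta+\epsilon H$ is a divisor.

For $b$ large and $0\leq m\leq b\epsilon/d_i$, the divisor $bL-mD_i-K_X$ is ample. By Kodaira vanishing and the Riemann--Roch theorem,
\begin{equation}
h^0(bL-mD_i)=\frac{b^n}{n!}\,p\Bigl(\epsilon-\frac{md_i}b\Bigr)+O(b^{n-1}),
\end{equation}
uniformly in $m$. Summing over $m$ gives
\begin{equation}
\beta(L,D_i)\geq\frac1{d_i\,p(\epsilon)}\int_0^\epsilon p(s)\,ds.
\end{equation}
Along a generic sequence of integral points with class $\alpha$, we have $m_S(D_i,\cdot)/h\to d_i$ and $h_L/h\to\alpha\cdot\theta+\epsilon$. We conclude with Theorem \ref{thm:RV}.
\end{proof}

\subsection{The case $q\geq n+2-\nu$}
Let $\theta$ be $\theta_+$ or $\theta_-$. The polynomial $p$ vanishes at $0$ to the order $n-\nu(\theta)$ exactly. As $\epsilon\to0$, the right side of \eqref{eq:higher} is therefore
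\begin{equation}
\Bigl(\frac q{n-\nu(\theta)+1}-1\Bigr)\epsilon+O(\epsilon^2),
\end{equation}
which is positive for small $\epsilon$. So there is $c>0$, independent of $K$, $S$ and $\Sigma$, such that every limit class of $\Sigma$ satisfies $\alpha\cdot\theta_\pm\geq c$. If $C$ is such that both classes $CH-\theta_\pm$ are ample, we also have $\alpha\cdot\theta_\pm\leq C$. Item (1) follows from Lemma \ref{lem:count}, with $r_1=c/C$ and $r_2=C/c$, and from Lemma \ref{lem:generic}.

\subsection{The case $q\geq n+1$}
After discarding some divisors, we can assume that $q=n+1$. The inequality of Ru and Vojta is then an asymptotic equality for $L=H$, and we look at its first variation. Wang and Yasufuku exploit the same equality on a blow-up in \cite{WY}, in order to bound greatest common divisors.

Let $\theta$ be nef, and put $\mu(\theta)=\theta\cdot H^{n-1}/H^n$. We have $p(s)=H^n\bigl(s^n+n\mu(\theta)s^{n-1}+\cdots\bigr)$, so as $\epsilon\to+\infty$,
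\begin{equation}
\frac{n+1}{p(\epsilon)}\int_0^\epsilon p(s)\,ds=\epsilon+\mu(\theta)+O(1/\epsilon).
\end{equation}
By \eqref{eq:higher}, every limit class $\alpha$ of $\Sigma$ satisfies $\alpha\cdot\theta\geq\mu(\theta)$. The linear form $\alpha-\mu$ is thus nonnegative on the nef cone. It vanishes at the interior point $H$, so it is zero.

Hence $\mu$ is the only possible limit class of $\Sigma$. Since $\mu(\theta_\pm)>0$, Lemma \ref{lem:count} applies with $r_1=r_2=\mu(\theta_+)/\mu(\theta_-)$. It shows that $Q$ and $f^m(Q)$ can both lie in $\Sigma\setminus Z$ only if $m=0$. This proves item (2).

\end{document}
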